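\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{url}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cof}{Cof}

\title[The complexity of finiteness properties]{The complexity of finiteness properties of finitely presented, linear and simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F10; Secondary 20E32, 20J05, 03D55}
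\keywords{Finiteness properties, arithmetical hierarchy, simple groups}

\begin{document}
\begin{abstract}
We show that the set of finite presentations of groups of type $\F_\infty$ is $\Pi^0_4$-complete, and that type $\F_n$ is $\Sigma^0_3$-complete for every $n\geq 3$.
Finite presentability is shown to be $\Sigma^0_3$-complete for groups of integer matrices and for simple groups generated by finite automata.
We also prove that no algorithm decides whether two finitely presented simple groups are quasi-isometric.
\end{abstract}
\maketitle

\section{Introduction}

A group has type $\F_n$ if some classifying space for it has finitely many cells up to dimension $n$.
It has type $\FP_n(R)$, for a commutative ring $R\neq 0$, if the trivial module $R$ has a projective resolution over the group ring whose terms up to degree $n$ are finitely generated.
Types $\F_\infty$ and $\FP_\infty(R)$ require this for all $n$.
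These conditions extend finite generation and finite presentability, and one would like to know how hard it is to read them off from a description of a group.
Since the work of Adian and Rabin~\cite{Rabin} one does not expect an algorithm for such a task, and the problem is rather to locate it in the arithmetical hierarchy.
This programme goes back to Boone and Rogers~\cite{BooneRogers}, who proved that having a solvable word problem is a $\Sigma^0_3$-complete property of finite presentations.
Lempp~\cite{Lempp} showed that torsion-freeness is $\Pi^0_2$-complete, see also~\cite{Chiodo}.
To our knowledge the complexity of the finiteness properties has not been determined before.
Our first result does this, and shows that type $\F_\infty$ lies strictly above the two properties just mentioned.

\begin{theorem}\label{intro:fp}
The following hold for finite group presentations.
\begin{enumerate}
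\item Presenting a group of type $\F_\infty$ is $\Pi^0_4$-complete.
\item For every $n\geq 3$, presenting a group of type $\F_n$ is $\Sigma^0_3$-complete, even among groups of type $\F_{n-1}$.
\end{enumerate}
Moreover, $\FP_\infty(R)$ is $\Pi^0_4$-hard and $\FP_n(R)$ is $\Sigma^0_3$-hard for every $R$ and every $n\geq 3$.
\end{theorem}

The groups behind Theorem~\ref{intro:fp} contain every finitely presented group, so their word problem is unsolvable.
One might hope for something better when the elements are concrete objects that can be multiplied and compared.
It is classical that finite presentability is undecidable for subgroups of a product of two free groups~\cite{Grunewald}.
There, however, the problem for the relevant fibre products is the finiteness problem for finitely presented groups, which is only $\Sigma^0_1$.
We show that for matrix groups in general it is as hard as it can be.

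\begin{theorem}\label{intro:linear}
The problem of deciding, given $n$ and a finite subset of $\GL_n(\Z)$, whether the subgroup it generates is finitely presented is $\Sigma^0_3$-complete.
The same holds for type $\FP_2(\Z)$.
\end{theorem}

The same is true for simple groups.
Here the elements are given as almost automorphisms of a rooted tree that are described by finite automata, see Section~\ref{sec:background}.

\begin{theorem}\label{intro:simple}
Finite presentability and type $\FP_2(\Z)$ are $\Sigma^0_3$-complete among the simple groups generated by finitely many finite-state almost automorphisms.
\end{theorem}

Bridson and Wilton~\cite{BridsonWilton} proved that there is no algorithm that finds a finite presentation for a finitely presentable group of integer matrices.
For presentations on the given generators, our results tell us exactly which oracle is needed.

\begin{corollary}\label{intro:oracle}
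In both of the above classes, no algorithm with an oracle for the halting problem computes a finite presentation on the given generators whenever one exists.
An oracle for the second Turing jump suffices.
\end{corollary}

Finally we consider simple groups that are given by finite presentations.
The Adian--Rabin theorem says nothing about this class, because the word problem is uniformly solvable in it.

\begin{theorem}\label{intro:qi}
There are computable sequences of finite presentations of infinite simple groups $S_m$ and $S'_m$, and a non-recursive set $K\subseteq\N$, with the following properties:
\begin{enumerate}
\item $S'_m$ is of type $\F_\infty$ for every $m$,
\item if $m\in K$, then $S_m\cong S'_m$,
\item if $m\notin K$, then $S_m$ is not of type $\FP_3(\Z)$.
\end{enumerate}
In particular, neither type $\F_3$ nor quasi-isometry is decidable for finitely presented simple groups.
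\end{theorem}

Let us describe the proofs.
Higman's embedding theorem has recently been extended to higher finiteness properties, by Bartholdi and Mikhailov~\cite{BM} for type $\F_n$ and by OpenAI~\cite{OpenAI} for type $\F_\infty$.
We use the resulting universal group $U$ as a black box.
Adjoining to $U$ a letter that centralizes a subgroup $H$ shifts the finiteness properties of $H$ up by one degree, an observation in the tradition of Stallings and Bieri~\cite{Bieri81}.
Iterating this finitely often gives the second part of Theorem~\ref{intro:fp}.
For the first part we have to place an independent condition in every degree of a single group, so the iteration has no first step.
We resolve this with Kleene's recursion theorem, which yields an infinite sequence of subgroups of $U$, each defined in terms of the next one.

For Theorem~\ref{intro:linear} we move one degree down again, using fibre products over the Rips construction~\cite{Rips,BBMS}.
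That these fibre products are linear over $\Z$, and that this can be used to transport undecidability to matrix groups, is an idea that we take from~\cite{BridsonWilton}.
To pass from linear to simple groups we use R\"over--Nekrashevych groups of affine groups, following Scott~\cite{Scott}, Skipper--Witzel--Zaremsky~\cite{SWZ} and Llosa Isenrich--Schesler--Wu~\cite{LSW}.
The persistent retractions of~\cite{LSW} guarantee that this passage preserves finiteness properties, and we check that it can be carried out by an algorithm.

For simple groups and higher degrees we obtain undecidability, but not the exact complexity.
We therefore conclude with two questions.

\begin{question}
Is type $\F_\infty$ a $\Pi^0_4$-complete property among finitely presented simple groups?
\end{question}

\begin{question}
Does Theorem~\ref{intro:linear} hold for some fixed $n$?
\end{question}

\section{Background}\label{sec:background}

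\subsection{The arithmetical hierarchy}

Let $(W_e)_{e\in\N}$ be the standard list of recursively enumerable (r.e.) sets.
The set $\Cof=\{e\mid W_e\text{ is cofinite}\}$ is $\Sigma^0_3$-complete with respect to many-one reductions~\cite[Chapter IV]{Soare}.
Consequently, for every $\Pi^0_4$ set $Z$ there is a uniformly r.e.\ family $(A_{e,k})_{e,k\in\N}$ such that
\begin{equation}\label{eq:pi4}
e\in Z \iff A_{e,k}\text{ is cofinite for every }k.
\end{equation}
We call a property \emph{$\Sigma^0_3$-complete among} a class of inputs if it agrees with a $\Sigma^0_3$ set on that class, and there is a reduction of $\Cof$ to it that takes all its values in the class.

\begin{lemma}\label{lem:upper}
For groups given by a finite generating set and an enumeration of defining relators, finite presentability, type $\FP_n(\Z)$ and type $\F_n$ are $\Sigma^0_3$, uniformly in $n$.
Type $\F_\infty$ is $\Pi^0_4$.
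\end{lemma}
\begin{proof}
Equality in such a group $G$, and hence in $\Z G$, is $\Sigma^0_1$.
A finite set $Y$ of words is a set of defining relators if and only if every word is trivial in $G$ exactly when it is a consequence of $Y$.
This is a $\Pi^0_2$ condition on $Y$, so finite presentability is $\Sigma^0_3$.

The group $G$ has type $\FP_n(\Z)$ if and only if there are finite matrices $\partial_1,\ldots,\partial_n$ over $\Z G$ that, together with the augmentation $\partial_0$, form an exact sequence.
Exactness says that $\partial_i\partial_{i+1}=0$, and that for every vector $v$ either $\partial_iv\neq 0$ or $v=\partial_{i+1}w$ for some $w$.
Again this is $\Pi^0_2$.
For $n\geq 2$, type $\F_n$ is the conjunction of finite presentability and $\FP_n(\Z)$.
Quantifying over $n$ gives the last claim.
\end{proof}

\subsection{R\"over--Nekrashevych groups}

Let $X$ be an alphabet with $d\geq 2$ letters, two of which we call $1$ and $2$.
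An automorphism $g$ of the rooted tree $X^\ast$ is determined by a permutation $\rho(g)$ of $X$ and its \emph{states} $g_x$, where $g(xw)=\rho(g)(x)\,g_x(w)$.
It is \emph{finite-state} if taking states repeatedly produces only finitely many automorphisms.
A group $G$ of automorphisms is \emph{self-similar} if it is closed under taking states.

For $u\in X^\ast$ we call $uX^\omega\subseteq X^\omega$ the \emph{cone} of $u$.
An \emph{almost automorphism} is a homeomorphism of $X^\omega$ of the form $u_iw\mapsto v_ig_i(w)$, where the cones of $u_1,\ldots,u_k$ and the cones of $v_1,\ldots,v_k$ are two partitions of $X^\omega$ and the $g_i$ are automorphisms.
It is \emph{finite-state} if all $g_i$ are.
Finite-state almost automorphisms are finite objects, and products, inverses and equality are computable for them.
Thus Lemma~\ref{lem:upper} applies to the groups they generate, as it does to matrix groups.

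The almost automorphisms with all $g_i$ in a self-similar group $G$ form the \emph{R\"over--Nekrashevych group} $V_d(G)$.
For trivial $G$ this is the Higman--Thompson group $V_d$.
We write $\iota_u(g)$ for the map that acts as $uw\mapsto ug(w)$ on the cone of $u$ and trivially elsewhere.
A retraction $r\colon G\to P$ is \emph{persistent}~\cite[Definition 4.3]{LSW} if $r(g_x)=r(g)$ for all $g\in G$ and $x\in X$.
We will need the following known facts.

\begin{proposition}\label{prop:known}
Let $G$ be a finitely generated self-similar group.
\begin{enumerate}
\item The group $V_d(G)$ is generated by $V_d$ and $\iota_1(G)$, and its commutator subgroup is simple~\cite[Lemma 5.11 and Theorem 4.7]{Nekrashevych}.
\item For even $d$, the abelianization of $V_d(G)$ is the quotient of $G/[G,G]$ by the relations $[g]=\sum_{x\in X}[g_x]$, see~\cite[Theorem 4.8]{Nekrashevych}.
\item If $G$ has type $\F_k$, then so does $V_d(G)$, see~\cite[Section 4]{SWZ}.
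\item If $r\colon G\to P$ is a persistent retraction, then $P$ is a quasi-retract of $V_d(G)$, see~\cite[Lemma 4.4]{LSW}.
\item Types $\F_k$ and $\FP_k(\Z)$ pass to quasi-retracts, and are therefore quasi-isometry invariants~\cite{Alonso}.
\end{enumerate}
\end{proposition}

\section{Shifting finiteness properties}\label{sec:shift}

The goal of this section is to produce finitely presented groups whose finiteness properties are prescribed by a sequence of r.e.\ sets.

\subsection{Centralizing extensions}

\begin{definition}
For a subgroup $H$ of a group $L$ we put
\[
E(L,H)=\langle L,t\mid [t,h]=1\text{ for all }h\in H\rangle .
\]
\end{definition}

\begin{lemma}\label{lem:shift}
Let $n\geq 0$ and let $L$ be of type $\FP_{n+1}(R)$.
Then $E(L,H)$ is of type $\FP_{n+1}(R)$ if and only if $H$ is of type $\FP_n(R)$.
Moreover, $H_n(H;\mathbb{K})$ is a quotient of $H_{n+1}(E(L,H);\mathbb{K})$ for every field $\mathbb{K}$.
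\end{lemma}
\begin{proof}
Write $E=E(L,H)$.
The Bass--Serre tree gives an exact sequence
\[
0\to R[E/H]\to R[E/L]\to R\to 0
\]
of $RE$-modules, whose middle term has type $\FP_{n+1}$.
By~\cite[Proposition 1.4]{Bieri81}, the right term has type $\FP_{n+1}$ if and only if the left term has type $\FP_n$.
The left term is induced from the trivial $RH$-module.
Since induction is exact, and both preserves and reflects finite generation, Schanuel's lemma shows that $R[E/H]$ has type $\FP_n$ if and only if $H$ has type $\FP_n(R)$.

In the Mayer--Vietoris sequence of the HNN extension $E$, the map $H_n(H;\mathbb{K})\to H_n(L;\mathbb{K})$ is the difference of two equal maps.
Hence the connecting homomorphism $H_{n+1}(E;\mathbb{K})\to H_n(H;\mathbb{K})$ is onto.
\end{proof}

\subsection{A tower in the universal group}

We use the following theorem.

\begin{theorem}[\cite{OpenAI}]\label{thm:universal}
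There is a group $U$ of type $\F_\infty$ that contains every finitely generated recursively presented group.
\end{theorem}

Fix a finite presentation of $U$.
Let $G_i$ be the group with generators $x_0,x_1,\ldots$ whose relators form the $i$-th r.e.\ set of words.

\begin{lemma}\label{lem:effective}
There is a computable family of words $u(i,j)$ in the generators of $U$ such that, for every $i$, the assignment $x_j\mapsto u(i,j)$ defines an embedding of $G_i$ into $U$.
\end{lemma}
\begin{proof}
The free product of all $G_i$ has an r.e.\ presentation on countably many generators.
The construction of Higman, Neumann and Neumann~\cite{HNN} embeds it into a recursively presented group on two generators, sending the generators to explicit words.
Choose one embedding of the latter group into $U$.
It is specified by two words, and substituting these gives the $u(i,j)$.
\end{proof}

From now on we view every $G_i$ as a subgroup of $U$ in this way, and we abbreviate $E(G_i)=E(U,G_i)$.
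This group is presented by the generators and relators of $U$, the letter $t$, and the relators $[t,u(i,j)]$.
So $E(G_i)$ is generated by a fixed number of elements, and we can compute an index $i'$ with $E(G_i)=G_{i'}$ in which all other generators are trivial.
It follows that
\[
E^2(G_i):=E(G_{i'})
\]
has a finite presentation that can be computed from $i$.

For an r.e.\ set $A\subseteq\N$ we consider the group
\[
C(A)=\langle b_0,b_1,\ldots\mid [b_j,b_l]=1\text{ for all }j,l,\ \ b_j=1\text{ for }j\in A\rangle .
\]
It is free abelian of rank $|\N\setminus A|$.
Thus it has type $\F_\infty$ if $A$ is cofinite, and otherwise it is not of type $\FP_1(R)$ for any $R$.

\begin{lemma}\label{lem:tower}
Let $(A_{e,k})$ be a uniformly r.e.\ family.
There is a total computable function $h$ such that the groups $H_{e,k}=G_{h(e,k)}$ satisfy
\[
H_{e,k}\cong C(A_{e,k})\ast E(H_{e,k+1})\qquad\text{for all }e,k .
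\]
\end{lemma}
\begin{proof}
Let $\varphi_a$ denote the $a$-th partial computable function of two variables.
Split the generators $x_0,x_1,\ldots$ computably into the generators of $U$, a letter $t$, and letters $b_0,b_1,\ldots$.
Given $a,e,k$, consider the following enumeration of relators.
It lists the relators of $U$ and those of $C(A_{e,k})$.
At the same time it tries to compute $i=\varphi_a(e,k+1)$, and if this succeeds it also lists all $[t,u(i,j)]$.
An index $g(a,e,k)$ for this enumeration is a total computable function of $(a,e,k)$.

By Kleene's recursion theorem~\cite[Chapter II]{Soare} there is an $a$ with $\varphi_a(e,k)=g(a,e,k)$ for all $e$ and $k$.
Put $h=\varphi_a$.
Since $g$ is total, so is $h$.
The presentation with index $h(e,k)$ is therefore the one of $C(A_{e,k})\ast E(G_{h(e,k+1)})$.
\end{proof}

Note that there is no circularity in regarding $H_{e,k+1}$ as a subgroup of $U$.
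Lemma~\ref{lem:effective} applies to every index, however it was obtained.

\begin{proposition}\label{prop:prescribed}
Let $(A_{e,k})$ be a uniformly r.e.\ family.
There is a computable sequence of finite presentations of groups $\Delta_e$ such that, for all $n\geq 1$ and all $R$, the following are equivalent:
\begin{enumerate}
\item $\Delta_e$ is of type $\F_{n+2}$,
\item $\Delta_e$ is of type $\FP_{n+2}(R)$,
\item the sets $A_{e,0},\ldots,A_{e,n-1}$ are cofinite.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $H_{e,k}$ be as in Lemma~\ref{lem:tower}.
A free product has type $\FP_n(R)$ if and only if both factors do.
So by Lemma~\ref{lem:shift}, the group $H_{e,k}$ has type $\FP_n(R)$ if and only if $A_{e,k}$ is cofinite and $H_{e,k+1}$ has type $\FP_{n-1}(R)$.
Every group has type $\FP_0(R)$.
By induction, $H_{e,0}$ has type $\FP_n(R)$ exactly when (3) holds.

Put $\Delta_e=E^2(H_{e,0})$.
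Two more applications of Lemma~\ref{lem:shift} show that (2) and (3) are equivalent.
For $R=\Z$ both are equivalent to (1), because $\Delta_e$ is finitely presented.
\end{proof}

\section{Descending to linear groups}\label{sec:linear}

Let $\Lambda=\langle Y\mid\mathcal R\rangle$ be a finite presentation.
The algorithm of Rips~\cite{Rips} outputs a $C'(1/6)$ presentation without proper powers, on the generators $Y\cup\{a,b\}$, of a group $\Gamma$ that fits into an exact sequence
\[
1\to N=\langle a,b\rangle\to\Gamma\to\Lambda\to 1 .
\]
The group $\Gamma$ is hyperbolic and its presentation complex is aspherical.
We may take all relators to be long, so that $a$ and $b$ do not commute.
By adding the empty word to $\mathcal R$ we may also assume that some relator of $\Gamma$ is a word in $a$ and $b$ alone.
Then $N$ is a non-abelian proper quotient of the free group of rank two, and hence it is not free.

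Let $F$ be the free group on $Y\cup\{z\}$, and map it onto $\Lambda$ by sending $z$ to $1$.
We consider the fibre product
\[
P(\Lambda)=\Gamma\times_\Lambda F\leq\Gamma\times F .
\]
It is generated by $(a,1)$, $(b,1)$, $(1,z)$ and the pairs $(y,y)$ with $y\in Y$.
It splits as $N\rtimes F$, where $z$ acts trivially.

\begin{lemma}\label{lem:matrices}
From the presentation of $\Lambda$ one can compute an integer $n\geq 2$ and a faithful representation $\Gamma\times F\to\GL_n(\Z)$.
\end{lemma}
\begin{proof}
By the theorems of Wise~\cite{Wise} and Agol~\cite{Agol}, some finite index subgroup $\Gamma_0\leq\Gamma$ is the fundamental group of a compact special cube complex.
We can find such data by a search, since finite index subgroups with their presentations, compact special cube complexes, and isomorphisms between finitely presented groups can all be enumerated.
The cube complex gives an explicit embedding of $\Gamma_0$ into a right-angled Artin group~\cite{HaglundWise}.
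The latter embeds explicitly into a right-angled Coxeter group~\cite{DavisJanuszkiewicz}, whose Tits representation is faithful and integral.
We induce this representation from $\Gamma_0$ to $\Gamma$ and add an explicit faithful representation $F\to\GL_2(\Z)$.
\end{proof}

The positive finiteness properties of $P(\Lambda)$ come from the asymmetric 1-2-3 theorem, which we quote in the case that we need.

\begin{theorem}[{\cite[Theorems B and 2.2]{BHMS}, see also~\cite{BBMS}}]\label{thm:123}
If $\Lambda$ is of type $\F_3$, then $P(\Lambda)$ is finitely presented.
A finite presentation of $P(\Lambda)$, together with its inclusion into $\Gamma\times F$, can be computed from the above data and a finite set of module generators for $\pi_2$ of the presentation complex of $\Lambda$.
\end{theorem}

The next two lemmas provide the negative ones.

\begin{lemma}\label{lem:notFP2}
If $H_3(\Lambda;\mathbb{Q})$ is infinite-dimensional, then $P(\Lambda)$ is not of type $\FP_2(\Z)$.
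\end{lemma}
\begin{proof}
We use rational coefficients.
Consider the Lyndon--Hochschild--Serre spectral sequence $E^2_{p,q}=H_p(\Lambda;H_q(N))$, which converges to $H_\ast(\Gamma)$.
The term $E^2_{1,1}$ is finite-dimensional because $\Lambda$ and $N$ are finitely generated.
Therefore the kernel $E^3_{3,0}$ of $d_2\colon H_3(\Lambda)\to E^2_{1,1}$ is infinite-dimensional.
As $H_3(\Gamma)=0$, the differential $d_3$ embeds $E^3_{3,0}$ into $E^3_{0,2}$, which is a quotient of $H_0(\Lambda;H_2(N))$.
So this last space is infinite-dimensional.

The group $F$ acts on $H_2(N)$ through its quotient $\Lambda$, so $H_0(F;H_2(N))=H_0(\Lambda;H_2(N))$.
Since $F$ is free, this space embeds into $H_2(N\rtimes F)$.
Hence $H_2(P(\Lambda))$ is infinite-dimensional.
\end{proof}

\begin{lemma}\label{lem:notFP3}
If $\Lambda$ is infinite, then $P(\Lambda)$ is not of type $\FP_3(\Z)$.
\end{lemma}
\begin{proof}
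Let $L\leq P(\Lambda)$ be the semidirect product of $N$ with the free group on $Y$.
Then $P(\Lambda)=E(L,N)$, with stable letter $z$.
Suppose that this group has type $\FP_3(\Z)$.
Then so does its retract $L$, and Lemma~\ref{lem:shift} implies that $N$ has type $\FP_2(\Z)$.
A subgroup of type $\FP_2(\Z)$ in a hyperbolic group of cohomological dimension two is finitely presented~\cite{Gersten}.
A finitely presented normal subgroup of a finitely presented group of cohomological dimension two is free or has finite index~\cite[Theorem B]{Bieri76}.
Neither is the case for $N$.
\end{proof}

\begin{proposition}\label{prop:linear}
Given $e$, one can compute a finite set of integer matrices generating a group $P_e$ that is finitely presented if $e\in\Cof$, and not of type $\FP_2(\Z)$ otherwise.
\end{proposition}
\begin{proof}
Put $\Lambda_e=E^2(C(W_e))$ and $P_e=P(\Lambda_e)$, with the matrices provided by Lemma~\ref{lem:matrices}.
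If $e\in\Cof$, then $\Lambda_e$ has type $\F_\infty$ by Lemma~\ref{lem:shift}, and Theorem~\ref{thm:123} applies.
Otherwise $H_1(C(W_e);\mathbb{Q})$ is infinite-dimensional.
By Lemma~\ref{lem:shift} it is a quotient of $H_3(\Lambda_e;\mathbb{Q})$, so Lemma~\ref{lem:notFP2} applies.
\end{proof}

\section{Realizing the transfer to simple groups by an algorithm}\label{sec:simple}

Let $n\geq 2$ and let $P\leq\GL_n(\Z)$ be finitely generated.
We put $X=\{0,1\}^n$ and $d=2^n$, and we identify $X^\omega$ with the $2$-adic module $\Z_2^n$.
The affine group $G=\Z^n\rtimes P$ then acts faithfully on the tree $X^\ast$, as in~\cite{Scott,BrunnerSidki}.
If $g(v)=Av+b$, and $Ax+b=x'+2b'$ with $x,x'\in X$ and $b'\in\Z^n$, then
\begin{equation}\label{eq:state}
g_x(v)=Av+b' .
\end{equation}
Hence $G$ is self-similar and the projection $G\to P$ is a persistent retraction, compare~\cite[Lemma 6.3]{LSW}.
In the maximum norm we have $\|b'\|\leq(\|A\|+\|b\|+1)/2$, so every element of $G$ is finite-state.
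We define
\[
S(P)=[V_d(G),V_d(G)] .
\]

\begin{proposition}\label{prop:transfer}
The group $S(P)$ is infinite and simple, and it has finite index in $V_d(G)$.
It has type $\F_k$ if $P$ does, and $P$ has type $\FP_k(\Z)$ if $S(P)$ does.
From generating matrices of $P$ one can compute finitely many finite-state almost automorphisms that generate $S(P)$.
\end{proposition}
\begin{proof}
We work in the abelianization of $V_d(G)$, using Proposition~\ref{prop:known}(2).
By~\eqref{eq:state}, half of the states of the translation $\tau$ by a standard basis vector are equal to $\tau$, and the others are trivial.
Thus $2^{n-1}-1$ annihilates the classes of all translations.
Each state of an element $A\in P$ is the product of a translation with $A$, so $(d-1)[A]$ is the class of a translation.
Therefore the abelianization is annihilated by $m=(2^n-1)(2^{n-1}-1)$.
It is finitely generated and hence finite.

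The group $G$ has type $\F_k$ whenever $P$ does.
So the claims on simplicity and finiteness properties follow from Proposition~\ref{prop:known}.

Higman~\cite{Higman} gives explicit generators of $V_d$, and by Proposition~\ref{prop:known}(1) we obtain explicit generators $s_1,\ldots,s_l$ of $V_d(G)$.
Let $\Phi$ be the free group on these symbols.
The kernel of $\Phi\to(\Z/m\Z)^l$ is generated by commutators and $m$-th powers, so its image in $V_d(G)$ is exactly $S(P)$.
Its Schreier generators are computable, and they yield the desired generating set.
\end{proof}

For Theorem~\ref{intro:qi} we also need presentations.
The next lemma is essentially due to Scott~\cite{Scott}, see also~\cite[Section 5]{Nekrashevych}.
We include a proof to show that it is effective.

\begin{lemma}\label{lem:presentation}
From generating matrices of $P$ and a finite presentation of $P$ on these generators one can compute a finite presentation of $S(P)$.
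\end{lemma}
\begin{proof}
The input yields a finite presentation of $G$.
Let $V^1\leq V_d$ be the pointwise stabilizer of the cone of $1$, which is the Higman--Thompson group on $d-1$ roots.
Higman's construction~\cite{Higman} provides, for each $d$, a finite presentation of $V_d$ and a finite generating set of $V^1$.
For every non-empty word $u$ choose $v_u\in V_d$ with $v_u(1w)=uw$ for all $w$, taking $v_1=1$.
For $g\in G$ write $g^{(u)}=v_ugv_u^{-1}\in V_d\ast G$.
Let $W$ be the quotient of $V_d\ast G$ by the relations
\[
[g,v]=1,\qquad [g,h^{(2)}]=1,\qquad g=\iota_1(\rho(g))\prod_{x\in X}g_x^{(1x)},
\]
where $g,h$ run through the generators of $G$ and $v$ through those of $V^1$.
Here $\rho(g)$ is viewed as the automorphism that changes only the first letter, so that $\iota_1(\rho(g))\in V_d$.
This finite presentation is computable, and $g\mapsto\iota_1(g)$ defines an epimorphism $W\to V_d(G)$.
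We claim that it is injective.

By the first family of relations, $g^{(u)}\in W$ does not depend on the choice of $v_u$.
Moreover $vg^{(u)}v^{-1}=g^{(u')}$ whenever $v\in V_d$ satisfies $v(uw)=u'w$ for all $w$.
Since $d\geq 3$, two disjoint cones never cover $X^\omega$, so they are the images of the cones of $1$ and $2$ under an element of $V_d$ that acts on both by replacing the prefix.
By the second family, $g^{(u)}$ and $h^{(u')}$ therefore commute whenever the cones of $u$ and $u'$ are disjoint.
It follows that the right-hand side of the third relation is a homomorphism in $g$, so this relation holds for all $g\in G$.
Conjugating it, we get
\begin{equation}\label{eq:split}
g^{(u)}=\iota_u(\rho(g))\prod_{x\in X}g_x^{(ux)} .
\end{equation}
Using~\eqref{eq:split} to subdivide cones, and the conjugation rule to move elements of $V_d$ to the left, we can write each element of $W$ as
\[
v\prod_{|u|=k}g(u)^{(u)}\qquad\text{with }v\in V_d,\ g(u)\in G,\ k\geq 1 .
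\]
If this element acts trivially on $X^\omega$, then each $g(u)$ belongs to $V_d$, so all its states at a sufficiently deep level are trivial.
After further subdivision all $g(u)$ are trivial, because $G$ acts faithfully.
Then $v=1$ as well, which proves the claim.

As $V_d(G)$ has finite abelianization, the Reidemeister--Schreier procedure now gives a finite presentation of $S(P)$.
\end{proof}

\section{Applications}\label{sec:applications}

It remains to assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{intro:fp}]
The upper bounds are given by Lemma~\ref{lem:upper}.
Let $Z$ be a $\Pi^0_4$ set and choose $(A_{e,k})$ as in~\eqref{eq:pi4}.
By Proposition~\ref{prop:prescribed}, we have $e\in Z$ if and only if $\Delta_e$ has type $\F_\infty$, if and only if it has type $\FP_\infty(R)$.

For $n\geq 3$ put $A_{e,n-3}=W_e$, and $A_{e,k}=\N$ for all other $k$.
Then $\Delta_e$ always has type $\F_{n-1}$.
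It has type $\F_n$, or equivalently type $\FP_n(R)$, exactly when $e\in\Cof$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{intro:linear} and~\ref{intro:simple}]
The upper bounds again come from Lemma~\ref{lem:upper}.
Finitely presented groups have type $\FP_2(\Z)$, so Proposition~\ref{prop:linear} reduces $\Cof$ to both problems for matrix groups.
By Proposition~\ref{prop:transfer} we can compute finite-state generators for the simple group $S(P_e)$.
This group is finitely presented if $e\in\Cof$, and otherwise it is not of type $\FP_2(\Z)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:oracle}]
Whether a given finite set of words is a set of defining relators is a $\Pi^0_2$ question.
So it can be answered by the second jump $\emptyset''$, and with this oracle a search finds a presentation whenever there is one.
Suppose that an algorithm with oracle $\emptyset'$ did the same.
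With the help of $\emptyset''$ we could decide whether it halts on a given input, and if so whether its output is correct.
This would decide finite presentability.
But a $\Sigma^0_3$-complete set is not computable from $\emptyset''$.
\end{proof}

For Theorem~\ref{intro:qi} we need groups for which triviality is undecidable although generators of $\pi_2$ are known.
We obtain them from universal central extensions, a device familiar from Novikov's proof that high-dimensional spheres cannot be recognized.

\begin{lemma}\label{lem:complexes}
There is a computable sequence of finite connected simplicial complexes $Z_m$ with $\pi_2(Z_m)=0$ such that every $\pi_1(Z_m)$ is trivial or infinite, and the set $K=\{m\mid\pi_1(Z_m)=1\}$ is not recursive.
\end{lemma}
\begin{proof}
Collins and Miller~\cite{CollinsMiller} constructed a computable sequence of finite presentation complexes $Y_m$, each of which is aspherical or simply connected, such that simple connectivity of $Y_m$ is undecidable; see~\cite[Theorem 3.1]{BridsonWilton}.
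Passing to a recursive subsequence, we may assume that $H_1(Y_m;\Z)=0$ for all $m$.
Put $H=H_2(Y_m;\Z)\cong\Z^c$.
Let $Z_m\to Y_m$ be the principal $c$-torus bundle whose Chern class is the identity in $H^2(Y_m;H)=\Hom(H,H)$.
A cocycle representing this class gives an explicit piecewise linear map $Y_m\to(S^2)^c$, and $Z_m$ is the pullback of a product of Hopf fibrations.
So a triangulation of $Z_m$ can be computed.

In the exact sequence
\[
0\to\pi_2(Z_m)\to\pi_2(Y_m)\to H\to\pi_1(Z_m)\to\pi_1(Y_m)\to 1
\]
the map to $H$ is the Hurewicz map.
If $Y_m$ is simply connected, then this map is an isomorphism, and both $\pi_1(Z_m)$ and $\pi_2(Z_m)$ vanish.
Otherwise $Y_m$ is aspherical and its fundamental group is non-trivial and torsion-free.
In that case $\pi_2(Z_m)=0$ and $\pi_1(Z_m)$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:qi}]
Collapsing a maximal tree in the $2$-skeleton of $Z_m$ gives a finite presentation of $\Lambda_m=\pi_1(Z_m)$.
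Since $\pi_2(Z_m)=0$, the boundaries of the $3$-simplices generate $\pi_2$ of its presentation complex.
Adding the empty relator contributes one further, obvious, generator.
Let $\Gamma_m\times F_m$ be the product that Section~\ref{sec:linear} associates with this presentation.
We view it, together with its subgroup $P(\Lambda_m)$, inside one group $\GL_n(\Z)$ by Lemma~\ref{lem:matrices}.
Put
\[
S_m=S(P(\Lambda_m))\qquad\text{and}\qquad S'_m=S(\Gamma_m\times F_m).
\]
These are infinite simple groups.
By Theorem~\ref{thm:123} and Lemma~\ref{lem:presentation} we can compute finite presentations for them.

The group $\Gamma_m\times F_m$ has a finite classifying space, so $S'_m$ has type $\F_\infty$ by Proposition~\ref{prop:transfer}.
If $m\in K$, then $P(\Lambda_m)=\Gamma_m\times F_m$ and hence $S_m=S'_m$.
If $m\notin K$, then $P(\Lambda_m)$ is not of type $\FP_3(\Z)$ by Lemma~\ref{lem:notFP3}, and neither is $S_m$ by Proposition~\ref{prop:transfer}.
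In this case $S_m$ and $S'_m$ are not quasi-isometric, by Proposition~\ref{prop:known}(5).
\end{proof}

\begin{remark}
The full strength of Theorem~\ref{thm:universal} is only needed for the statements on $\F_\infty$ and $\FP_\infty(R)$ in Theorem~\ref{intro:fp}.
For a fixed degree $n$ one can take $U$ to be the universal group of type $\F_n$ from~\cite[Theorem B]{BM}.
For Theorems~\ref{intro:linear} and~\ref{intro:simple} type $\F_3$ is enough, and Theorem~\ref{intro:qi} does not use $U$ at all.
\end{remark}

\end{document}
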